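# Global finite-energy weak solutions for magnetoviscoelastic flows with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalousek and Schlömerkemper constructed global dissipative solutions of the magnetoviscoelastic system, in which the momentum equation holds up to a defect measure. We remove the defect measure. In two and three dimensions, every finite-energy datum whose deformation gradient is nonzero almost everywhere has infinitely many global weak solutions in the energy class. They satisfy the energy inequality up to an arbitrarily small error. If the initial velocity is not identically zero, they can be chosen to satisfy it exactly after an arbitrarily short time. For a dense set of data, infinitely many weak solutions satisfy it at all times. These results are new even without magnetization.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz domain and let $0<T<\infty$. We consider

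$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=\operatorname{div}(FF^\top-\nabla M\odot\nabla M)+(\nabla H)^\top M,&&\operatorname{div}u=0,\\
&\partial_tF+u\cdot\nabla F=\nabla u\,F,&&\operatorname{div}F=0,\\
&\dot M=-M\times(\Delta M+H)-M\times\big(M\times(\Delta M+H)\big),&&|M|=1,
\end{aligned}\tag{1}
$$

with $u=0$ and $\partial_nM=0$ on $\partial\Omega$. Here $\dot M=\partial_tM+u\cdot\nabla M$, $\nabla M\odot\nabla M=(\nabla M)^\top\nabla M$, and $\operatorname{div}F$ is taken column by column. Throughout, the external field satisfies
$$H\in C([0,T];L^2)\cap L^2(0,T;L^3).$$

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $Du$ for the symmetric gradient. The space $\mathcal V$ consists of the divergence-free fields in $C_c^\infty(\Omega)$. Its closures in $L^2$ and $H^1$ are $L^2_\sigma$ and $V$.

A **weak solution** on $[0,T]$ is a triple
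$$u\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;V),\qquad F\in C_w([0,T];L^2),\qquad M\in C_w([0,T];H^1),$$
with $\operatorname{div}F=0$, $|M|=1$ and $\dot M\in L^2((0,T)\times\Omega)$, such that

$$(u,\phi)\big|_0^t=\int_0^t\Big[(u,\partial_t\phi)-(\nabla u+FF^\top-u\otimes u-\nabla M\odot\nabla M,\nabla\phi)-(H,\phi\cdot\nabla M)\Big],\tag{2}$$

$$(F,\Psi)\big|_0^t=\int_0^t\Big[(F,\partial_t\Psi+u\cdot\nabla\Psi)+(\nabla u\,F,\Psi)\Big],\tag{3}$$

$$(\dot M-M\times\dot M,\xi)=2\sum_i(M\times\partial_iM,\partial_i\xi)-2(M\times H,\xi).\tag{4}$$

Identities (2) and (3) hold for every $t$, every divergence-free $\phi\in C^1_c([0,T]\times\Omega)$ and every $\Psi\in C^1([0,T]\times\overline\Omega)$. Identity (4) holds for a.e. $t$ and every $\xi\in H^1$. This is the formulation of [KS] with zero defect measure. (The sign of the last term in (4) is the one that follows from (1); it is printed differently in [KS].)

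Put $\mathcal E=\frac12(\|u\|^2+\|F\|^2+\|\nabla M\|^2)$ and define the **energy excess**
$$\mathcal X(t)=\mathcal E(t)-\mathcal E(0)+\int_0^t\Big(\|\nabla u\|^2+\tfrac12\|\dot M\|^2-(H,\partial_tM)\Big).$$
The energy inequality is $\mathcal X(t)\le0$.

### Previous results

For arbitrary data, Kalousek and Schlömerkemper [KS] proved the global existence of *dissipative* solutions. These satisfy the energy inequality, but (2) contains an additional, unidentified matrix-valued measure.

Global solutions without this measure were known for data near equilibrium [JLL], or after adding artificial diffusion to the equation for $F$ [BFLS, DKS]. See [SS] for a recent account.

For the viscoelastic subsystem ($M$ constant, $H=0$), global strong solutions [LLZ] and global weak solutions [HL, WXY] are known under smallness conditions. Global existence of weak solutions for large data is stated as open for this subsystem in [KS], and again in late 2026 in [WXY]. Convex integration has been applied to related viscoelastic models, below the regularity $\nabla u\in L^2$; see [LQZZ] and its references.

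### The result

Call $(u_0,F_0,M_0)$ **admissible** if $u_0\in L^2_\sigma$, $M_0\in H^1(\Omega;\mathbb S^2)$, $F_0\in L^2$, $\operatorname{div}F_0=0$, and $F_0(x)$ is not the zero matrix for a.e. $x$.

**Theorem 1.** *Let $(u_0,F_0,M_0)$ be admissible and let $\varepsilon>0$.*

*(a) There are infinitely many weak solutions on $[0,T]$ with these data such that $\mathcal X(t)\le\varepsilon$ for all $t\in[0,T]$.*

*(b) If $u_0\not\equiv0$, infinitely many of them also satisfy $\mathcal X(t)\le0$ for all $t\in[\varepsilon,T]$.*

*(c) There are admissible data $(u_0',F_0',M_0)$ with $\|u_0'-u_0\|+\|F_0'-F_0\|\le\varepsilon$ that have infinitely many weak solutions with $\mathcal X(t)\le0$ for all $t\in[0,T]$.*

*All these solutions attain their data strongly in $L^2\times L^2\times H^1$. If $\det F_0=1$, they satisfy $\det F(t)=1$ a.e. for every $t\in[0,T]$.*

If $H=0$ and $M_0$ is constant, the construction keeps $M$ constant. The theorem therefore covers the viscoelastic subsystem. It also covers viscous non-resistive MHD, where $F$ has a single nonzero column.

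Compared with [KS], we add two hypotheses. The first is $F_0\ne0$ a.e., which holds for every invertible deformation gradient. The second is time continuity of $H$; in exchange, we need no spatial derivative of $H$.

We do **not** prove that every datum has a weak solution satisfying the exact energy inequality also on $(0,\varepsilon)$. The corresponding statement for the Euler equations was obtained only recently [E].

The hypothesis in (b) cannot simply be dropped. Take $u_0=0$, $F_0=I$, $M_0$ constant and $H=0$. Then (3) gives $\int F(t)=|\Omega|I$, so $\mathcal E(t)\ge\mathcal E(0)$. Only the stationary solution has $\mathcal X(T)\le0$.

### Method

Two successive shears of size $N$, on slabs of volume $N^{-4}$, produce an elastic stress of order one in $L^1$. The velocity needed is only $O(1/N)$ in $H^1$. This permits convex integration inside the energy class (Section 3).

A background flow with friction potential $\kappa\|Dv\|_\infty$ controls the energy (Section 4). We have no stability estimate for weak solutions of the equation for $M$. We therefore perform the convex integration continuously over a compact set of possible magnetizations and then take a fixed point (Sections 5 and 6).

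Several ideas come from earlier work:

- Convex integration with energy control, and dense sets of data as in (c), go back to [DS, SW].
- The slabs are concentrated Mikado configurations [DaS, MS].
- Perturbing a frozen-in field by volume-preserving diffeomorphisms is used in [EPP].
- Restarting by Zorn's lemma is used in [FJL].

## 2. Preliminaries

### Forces

Let $Z=\{\phi\in V:D\phi\in L^\infty\}$, with norm $\|D\phi\|_\infty$. The inequalities of Korn and Morrey, applied to the zero extension, give
$$\|\nabla\phi\|+\|\phi\|_{C^{1/2}(\mathbb R^d)}\le C\|D\phi\|_\infty.\tag{5}$$

Let $L^1_{\rm sym}$ be the space of integrable symmetric matrix fields, and let $L^1_+$ be the cone of positive semidefinite ones. For $S\in L^1_{\rm sym}$, let $[S]$ be the functional $\phi\mapsto(S,D\phi)$ on $Z$. Note that $[pI]=0$ for scalar $p$.

Let $Y$ be the Banach space of these functionals, with the quotient norm $\|f\|_Y=\inf\{\|S\|_1:[S]=f\}$. Since $DV$ is closed in $L^2$, the space $DZ$ is weak-$*$ closed in $L^\infty$. Hence $Y^*=Z$ and
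$$\|f\|_Y=\sup\{\langle f,\phi\rangle:\phi\in Z,\ \|D\phi\|_\infty\le1\}.$$

By Riesz representation, $L^2_\sigma\subset V^*\subset Y$ continuously. By Hahn–Banach, $\mathcal V$ is dense in $Y$. By (5) and density, every $L^1$ vector field $f$ defines an element of $Y$ with $\|f\|_Y\le C\|f\|_1$.

The Bartle–Graves theorem, in the form [Mi, Proposition 7.2], provides a continuous nonlinear map
$$\sigma:Y\to L^1_{\rm sym},\qquad[\sigma(f)]=f,\qquad\|\sigma(f)\|_1\le2\|f\|_Y.$$

Define
$$\mathcal Lu=\partial_tu+2[Du],\qquad\mathcal N(t,u,F,M)=[FF^\top-u\otimes u-\nabla M\odot\nabla M]+(\nabla M)^\top H(t).$$
The equation $\mathcal Lu+\mathcal N=0$ implies (2).

We use two elementary facts. First, every symmetric matrix $S$ satisfies
$$S+|S|I\ge0,\qquad\operatorname{tr}(S+|S|I)\le5|S|.\tag{6}$$
Second, if $G_n$ is bounded in $L^2$ and tends to zero in $L^1$, then
$$\big\||G_n|\,|A|\big\|_1\to0\quad\text{uniformly for }A\text{ in any compact subset of }L^2.\tag{7}$$

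### Transport

**Lemma 2.** *Let $u\in L^2_tV$ and let $F\in C_wL^2$ satisfy (3). If $F\ne0$ a.e. initially, then $F(t)\ne0$ a.e. for every $t$. The same holds for the condition $\det F=1$.*

*Proof.* The zero extensions solve the equation in $\mathbb R^d$. By the DiPerna–Lions commutator lemma [DL, Lemma II.1], the spatial mollifications satisfy $\partial_tF^\epsilon+u\cdot\nabla F^\epsilon\to\nabla u\,F$ in $L^1_{t,x}$. Hence, for $\beta\in C^1$ with bounded derivative and for every $t$,
$$\int_\Omega\beta(F)\Big|_0^t=\int_0^t(\beta'(F),\nabla u\,F).$$

Take $\beta(F)=s/(s+|F|^2)$. Then $|\beta'(F)||F|$ is bounded and tends to zero pointwise as $s\downarrow0$. So $|\{F(t)=0\}|$ is constant.

For the determinant, take $\beta(F)=\psi(\det F)\chi(sF)$, where $\psi(y)=(y-1)^2/(1+(y-1)^2)$ and $\chi$ is a cutoff equal to one near zero. The derivative of $\det F$ contributes nothing, because $\operatorname{div}u=0$. Let $s\downarrow0$. ∎

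A **smooth velocity** on a compact time interval is a $C^\infty$ divergence-free field that vanishes outside a compact subset of $\Omega$. For a volume-preserving diffeomorphism $X$, put
$$X_*B=(\nabla X\,B)\circ X^{-1},\qquad X_\#Q=(\nabla X\,Q\,\nabla X^\top)\circ X^{-1}.$$
Let $X_t$ be the flow of a smooth velocity $u$, and let $B\in L^2$ be divergence-free. Then $F=(X_t)_*B$ is a divergence-free solution of (3) in $C_tL^2$, and $\frac{d}{dt}\frac12\|F\|^2=(FF^\top,Du)$.

A **background** on $[t_0,\tau]$ is a pair $(v,\bar F)$ with the following properties.

- The field $v\in C_tL^2_\sigma\cap L^2_tV$ is a smooth velocity on $[s,\tau]$ for each $s>t_0$, and $\int_{t_0}^\tau\|Dv\|_\infty<\infty$.
- The field $\bar F\in C_tL^2$ is divergence-free and nonzero a.e. at each time. It solves (3) with velocity $v$, and is pushed forward by the flow of $v$ on $(t_0,\tau]$.

Any such $v$ and any admissible $F_0$ give a background with $\bar F(t_0)=F_0$. Indeed, start the push-forward of $F_0$ at time $s$, let $s\downarrow t_0$, and take a subsequential limit in $C_wL^2$. The bound
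$$\|\bar F(t)\|\le\|F_0\|\exp\int_{t_0}^t\|Dv\|_\infty$$
gives strong continuity at $t_0$, and Lemma 2 gives nonvanishing.

## 3. Creating elastic stress with a small velocity

Let $K$ be a compact metric space of parameters $z$. A **smooth family** is a function of $(z,t,x)$ that vanishes for $x$ outside a compact subset of $\Omega$ and whose $(t,x)$-derivatives of all orders are jointly continuous.

Let $\mathbb W=C^1_tL^2_\sigma\cap C_t(V\cap L^\infty)$, with norm
$$\|w\|_{\mathbb W}=\sup_t\big(\|\partial_tw\|+\|\nabla w\|+\|w\|_\infty\big).$$
Put $\mathcal T(S)=([S],\int\operatorname{tr}S)\in Y\times\mathbb R$, and give $Y\times\mathbb R$ the maximum norm $|\cdot|$.

**Lemma 3 (one shear).** *Let $\xi\perp\eta$ be unit vectors. Let $h$ be smooth, $1$-periodic and of mean zero, and write $h^\lambda=h(\lambda\eta\cdot x)$. Let $a$ be a scalar smooth family on $[s,\tau]$ with $a(s)=0$. There are smooth families of velocities $W^\lambda$, supported in $\operatorname{supp}\partial_ta$, such that*
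$$|W^\lambda|+|\partial_tW^\lambda|=O(\lambda^{-1}),\qquad\nabla W^\lambda=\partial_ta\,h^\lambda\,\xi\otimes\eta+O(\lambda^{-1}).$$
*For every $B\in L^2$, their flows $\Psi^\lambda_t$ from time $s$ satisfy*
$$\sup_{z,t}\big\|(\Psi^\lambda_t)_*B-(I+a\,h^\lambda\,\xi\otimes\eta)B\big\|\to0\qquad(\lambda\to\infty).$$

*Proof.* Choose a periodic $k$ with $k''=h$, and set
$$\psi=\lambda^{-2}\partial_ta\,k(\lambda\eta\cdot x),\qquad W^\lambda=\xi\,\partial_\eta\psi-\eta\,\partial_\xi\psi.$$
This field is divergence-free and satisfies the stated bounds. Moreover, $\eta\cdot W^\lambda=O(\lambda^{-2})$. Along a trajectory, both $x$ and the phase $\lambda\eta\cdot x$ therefore change by $O(\lambda^{-1})$. Thus
$$\partial_t\nabla\Psi^\lambda=\big(\partial_ta\,h^\lambda\,\xi\otimes\eta+O(\lambda^{-1})\big)\nabla\Psi^\lambda,$$
with the coefficient evaluated at the starting point.

Since $(\xi\otimes\eta)^2=0$, Gronwall's lemma gives $\nabla\Psi^\lambda=I+a\,h^\lambda\,\xi\otimes\eta+O(\lambda^{-1})$. The same formula holds for $\nabla\Psi^\lambda\circ(\Psi^\lambda)^{-1}$. Finally, $B\circ(\Psi^\lambda)^{-1}\to B$ in $L^2$ uniformly in $(z,t)$, because the maps preserve volume and tend uniformly to the identity. ∎

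**Lemma 4 (two shears).** *Let $s<s'<\tau$ and let $u$ be a smooth family of velocities on $[s,\tau]$. Let $B\in L^2$ be nonzero a.e. and independent of $z$. Let $R\in C(K\times[s,\tau];L^1_+)$ vanish for $t\le s'$.*

*For every $\delta>0$ there is a smooth family of velocities $w$, vanishing near $t=s$, with the following property. If $F$ and $F+G$ are the push-forwards of $B$ by the flows of $u$ and $u+w$ from time $s$, then for all $(z,t)$*
$$\|w_z\|_{\mathbb W}+\|G\|_1+|\mathcal T(GG^\top-R)|\le\delta.$$

*Proof.* Let $X=X_t$ be the flow of $u$.

*Step 1: reduction.* By Fubini's theorem there is a unit vector $\zeta$ with $\beta:=|B^\top\zeta|^2>0$ a.e. We may assume that
$$R=X_\#\sum_jQ_j,\qquad Q_j=\beta\,b_j^2\,\xi_j\otimes\xi_j.$$
Here the sum is finite, the $b_j$ are smooth families vanishing for $t\le s'$, and the $\xi_j$ are pairwise nonparallel unit vectors with $\xi_j\cdot\zeta\ne0$.

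Indeed, such fields approximate $R$ uniformly in $L^1$. Since $\beta>0$ a.e., each element of $L^1_+$ is approximated by sums $\sum\beta c_j\,\xi_j\otimes\xi_j$ with $0\le c_j\in C_c(\Omega)$. Apply this to $(X^{-1})_\#R$, using a finite partition of unity in $(z,t)$. Then merge parallel directions, cut off near $t=s'$, and mollify the square roots of the coefficients in $(t,x)$.

Choose pairwise nonparallel unit vectors $\eta_j\perp\xi_j$. None of them is parallel to $\zeta$, so there is a unit vector $p\perp\zeta$ with $p\cdot\eta_j\ne0$ for all $j$.

Let $N$ be large and put $\theta=N^{-4}$. The constants below are independent of $N$, $z$ and $t$.

*Step 2: slabs.* Set
$$A_j=\{x\in\Omega:\mu\,\eta_j\cdot x\in(0,\theta)+\mathbb Z\},\qquad m_j=\theta^{-1}\mathbf 1_{A_j}-1.$$
As $\mu\to\infty$, we have $m_j\to0$ and $\mathbf 1_{A_i\cap A_j}\to\theta^2$ for $i\ne j$, weak-$*$ in $L^\infty$.

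We claim that $\mathcal T(X_\#(m_jQ_j))\to0$ uniformly in $(z,t)$. Since $\theta$ is fixed, it suffices by $L^1$ approximation to treat smooth $\beta$. For $\phi\in Z$, the identity $\partial_{\xi_j}m_j=0$ gives
$$
(X_\#(m_jQ_j),D\phi)=\int m_j\beta b_j^2\,\partial_{\xi_j}X\cdot\partial_{\xi_j}(\phi\circ X)=-\int m_j\,\partial_{\xi_j}\big(\beta b_j^2\,\partial_{\xi_j}X\big)\cdot(\phi\circ X).
$$
By (5), the last factor multiplying $m_j$ stays in a compact subset of $L^1$ as $z$, $t$ and $\phi$ vary with $\|D\phi\|_\infty\le1$. The same is true of the factor $\beta b_j^2|\partial_{\xi_j}X|^2$ that occurs in the trace. This proves the claim.

We can therefore fix $\mu$, and then functions $\varphi_j\in C_c^\infty(A_j;[0,1])$ with pairwise disjoint supports, such that
$$|\mathcal T(X_\#(m_jQ_j))|\le\frac1N,\qquad\int_{A_j}(1+|B|^2)\le C\theta,\qquad\int_{A_j}(1-\varphi_j^4)|B|^2\le C\theta^2.\tag{8}$$

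*Step 3: the shears.* Choose $h$ as in Lemma 3 with $|h|\le1$ and $\int_0^1(1-h^2)\le1/N$. Let $\chi(t)$ be a fixed smooth function that vanishes near $s$ and equals one on a neighbourhood of $[s',\tau]$.

Let $W$ be the sum of the fields from Lemma 3 for the following choices:

- directions $(p,\zeta)$, amplitude $a_0=N\chi\sum_j\varphi_j$, and frequency $\lambda$;
- for each $j$, directions $(\xi_j,\eta_j)$, amplitude $a_j=Nb_j\varphi_j/(p\cdot\eta_j)$, and frequency $\lambda'$.

The first field acts before time $s'$ and does not depend on $z$. The others act after $s'$, on disjoint sets. Write $h_0=h(\lambda\zeta\cdot x)$ and $h_j=h(\lambda'\eta_j\cdot x)$, and let $\Psi$ be the flow of $W$.

Taking $\lambda$ large, and then $\lambda'$ large, we obtain
$$|W|+|\partial_tW|\le\frac1N,\qquad|\nabla W|\le CN,\qquad\int_{A_j}(1-h_0^2h_j^2)|B|^2\le\frac{C\theta}N,$$
and
$$\Psi_*B=\Big(I+\sum_ja_jh_j\,\xi_j\otimes\eta_j\Big)(I+a_0h_0\,p\otimes\zeta)B+O_{L^2}(1/N).$$

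By (8), the terms linear in the amplitudes have $L^2$ norm at most $CN\theta^{1/2}=C/N$. Hence $G_0=\Psi_*B-B$ satisfies
$$G_0=N^2\sum_jb_j\varphi_j^2h_0h_j\,\xi_j\otimes B^\top\zeta+O_{L^2}(1/N).$$
It follows that $\|G_0\|\le C$ and
$$G_0G_0^\top=\sum_j\theta^{-1}\mathbf 1_{A_j}Q_j+O_{L^1}(1/N).\tag{9}$$
Both $G_0$ and $W$ vanish outside $\bigcup_jA_j$, a set of measure at most $CN^{-4}$. So $\|G_0\|_1\le CN^{-2}$ and $\|\nabla W\|\le C/N$.

*Step 4: conclusion.* Put $w=X_*W$. Then $\|w\|_{\mathbb W}\le C/N$, and the flow of $u+w$ is $X_t\circ\Psi_t$. Thus $G=X_*G_0$ and $GG^\top=X_\#(G_0G_0^\top)$. For large $N$, the assertion follows from (8) and (9). ∎

In the next proposition the stress need only be continuous *in measure*, yet the velocity depends continuously on the parameter. This allows the magnetic stress to concentrate.

**Proposition 5.** *For each interval $[t_0,\tau]$ there is a continuous $\gamma:[t_0,\tau]\to[0,1]$, vanishing exactly at $t_0$ and equal to one on the right half of the interval, with the following property.*

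*Let $(v,\bar F)$ be a background and let $\delta>0$. Let $R:K\times[t_0,\tau]\to L^1_+$ be bounded, continuous in measure on $K\times(t_0,\tau)$, and zero at $t=t_0$ and $t=\tau$. Then there are a continuous map $K\ni z\mapsto w_z\in\mathbb W$ with $\|w_z\|_{\mathbb W}\le\delta$, and divergence-free fields $F_z\in C_wL^2$, such that $(u,F)=(v+w_z,F_z)$ solves (3), equals $(v,\bar F)$ at $t_0$, and satisfies for every $t$*

$$\mathcal Lw_z+[FF^\top-u\otimes u]=[\bar F\bar F^\top-v\otimes v+R],\tag{10}$$

$$\|u\|^2+\|F\|^2=\|v\|^2+\|\bar F\|^2+\int\operatorname{tr}R+\delta\gamma,\tag{11}$$

$$\|F-\bar F\|^2\le\int\operatorname{tr}R+3\delta.\tag{12}$$

*Proof.* For $k\ge1$ let $t_k=t_0+2^{-k-1}(\tau-t_0)$ and $s_k=(t_k+t_{k+1})/2$. Choose continuous $\chi_k$ with values in $[0,1]$, zero on $[t_0,t_k]$, positive afterwards, and equal to one on the right half. Set $\gamma=\sum_k2^{-k}\chi_k$ and $\gamma_k=\delta2^{-k}\chi_k$.

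Choose $0\le\vartheta_k\in C_c((t_k,\tau))$ increasing to $1$ on $(t_0,\tau)$. Put
$$R^{(0)}=0,\qquad R^{(k)}=\vartheta_k\min(1,k/|R|)\,R,\qquad R_k=R^{(k)}-R^{(k-1)}.$$
Then $R_k\in C(K\times[t_0,\tau];L^1_+)$ and $\sum_kR_k=R$.

For $(f,e)\in Y\times\mathbb R$ with $e\ge10\|f\|_Y$, define
$$\Lambda(f,e)=\sigma(f)+(|\sigma(f)|+c)I,$$
where the constant $c$ is determined by $\int\operatorname{tr}\Lambda=e$. By (6), $c\ge0$. Thus $\Lambda$ is continuous with values in $L^1_+$, and $\mathcal T\Lambda(f,e)=(f,e)$.

We construct $u_k=v+w_1+\dots+w_k$ and $F_k=\bar F+G_1+\dots+G_k$, solving (3) and equal to $(v,\bar F)$ on $[t_0,s_k]$. Define
$$\mathcal P_k=\Big(\mathcal L(u_k-v)+[F_kF_k^\top-u_k\otimes u_k],\ \|u_k\|^2+\|F_k\|^2\Big),$$
$$E_k=\mathcal P_k-\mathcal P_0-\sum_{j\le k}\big(\mathcal T(R_j)+(0,\gamma_j)\big).$$
We require
$$\|w_k\|_{\mathbb W}\le2^{-k}\delta,\qquad|E_k|\le\frac{\gamma_{k+1}}{11},\qquad\|G_k\|^2+2\sum_{j<k}|(G_j,G_k)|\le\int\operatorname{tr}R_k+3\delta2^{-k}.\tag{13}$$

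Initially $E_0=0$. At step $k$, the bound on $E_{k-1}$ allows us to define
$$\tilde R_k=R_k+\Lambda\big((0,\gamma_k)-E_{k-1}\big).$$
This field is continuous with values in $L^1_+$ and vanishes for $t\le t_k$. It satisfies $\int\operatorname{tr}\tilde R_k\le\int\operatorname{tr}R_k+2\gamma_k$.

Apply Lemma 4 to $u_{k-1}$ and $\tilde R_k$, with $s=s_k$, $s'=t_k$ and $B=\bar F(s_k)$. Call the output $w_k,G_k$, extended by zero to earlier times. Then
$$E_k=\mathcal T(G_kG_k^\top-\tilde R_k)+\mathcal T(F_{k-1}G_k^\top+G_kF_{k-1}^\top)+O(\|w_k\|_{\mathbb W}).$$

As the tolerance in Lemma 4 tends to zero, $G_k$ stays bounded in $L^2$ and tends to zero in $L^1$. The fields $F_{k-1}$ and $G_j$, $j<k$, have compact range in $L^2$. By (7), both $E_k$ and the products $(G_j,G_k)$ tend to zero uniformly. Moreover, $E_k=0$ for $t\le s_k$, while $\gamma_{k+1}$ has a positive minimum on $[s_k,\tau]$. So (13) holds for a small enough tolerance.

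The series $w=\sum w_k$ converges in $C(K;\mathbb W)$. By (13),
$$\Big\|\sum_{k=m}^nG_k\Big\|^2\le\sum_{k=m}^n\Big(\int\operatorname{tr}R_k+3\delta2^{-k}\Big).$$
Thus $F_k$ is uniformly bounded in $L^2$ and converges strongly for each $(z,t)$. The limit satisfies (12). Dominated convergence gives (3) for every $t$, and hence weak continuity. Finally, $E_k\to0$ gives (10) and (11). ∎

## 4. A background with friction

**Lemma 6.** *Let $a\in L^2_\sigma$, $f\in Y$ and $\kappa,\alpha>0$. There is $\tau_0>0$ such that, for all $\tau\in(0,\tau_0]$ and all $\delta>0$, there is a background velocity $v$ on $[0,\tau]$ with $v(0)=a$ and the following properties. The function $g=\mathcal Lv+f$ belongs to $C([0,\tau];Y)$, satisfies $g(0)=0$, and for all $t\le\tau$*
$$\|v(t)-a\|+\int_0^t\|Dv\|_\infty\le\alpha,\qquad\|g(t)\|_Y\le2\kappa,\qquad\int_0^t\big(\langle g,v\rangle+\kappa\|Dv\|_\infty\big)\le\delta.\tag{14}$$

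*Proof.* The last integral in (14) equals
$$\mathcal I_v(t)=\tfrac12\|v(t)\|^2-\tfrac12\|a\|^2+\int_0^t\big(\|\nabla v\|^2+\langle f,v\rangle+\kappa\|Dv\|_\infty\big).$$

*Step 1: the friction flow.* Define
$$\Phi(y)=\tfrac12\|\nabla y\|^2+\langle f,y\rangle+\kappa\|Dy\|_\infty\quad(y\in Z),$$
and $\Phi=\infty$ elsewhere in $L^2_\sigma$. Choose $f_*\in\mathcal V$ with $\|f-f_*\|_Y\le\kappa/2$. Then
$$\Phi(y)\ge\tfrac\kappa2\|Dy\|_\infty-\|f_*\|\|y\|.$$
By weak-$*$ compactness in $Z=Y^*$, the convex functional $\Phi$ is lower semicontinuous on $L^2_\sigma$. Its domain is dense.

By [Br, Theorems 3.1 and 3.2], the equation $-y'\in\partial\Phi(y)$ generates a continuous contraction semigroup on $L^2_\sigma$, whose orbits are locally Lipschitz for $t>0$. Test the subgradient inequality with $y+s\phi$, $\phi\in Z$, and with $(1\pm s)y$. Letting $s\downarrow0$ gives, for a.e. $t$,
$$\|\mathcal Ly+f\|_Y\le\kappa,\qquad\langle\mathcal Ly+f,y\rangle=-\kappa\|Dy\|_\infty.\tag{15}$$
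Consequently,
$$\int_0^t\Big(\|\nabla y\|^2+\frac\kappa2\|Dy\|_\infty\Big)\le\frac12\|y(0)\|^2-\frac12\|y(t)\|^2+\|f_*\|\int_0^t\|y\|.\tag{16}$$

By continuity and contractivity, there is $\tau_0>0$ such that
$$\|y(t)-a\|+\int_0^t\|Dy\|_\infty\le\alpha/4\qquad(t\le\tau_0)$$
for all $y(0)$ in a neighbourhood of $a$.

*Step 2: an initial piece with vanishing residual.* By density, write $a=\sum a_k$ in $L^2_\sigma$ and $f=\sum f_k$ in $Y$, where $a_k,f_k\in\mathcal V$, $\|a_k\|+\|f_k\|_Y<\kappa_k$, and $\sum\kappa_k<\infty$.

On a short initial interval, depending on $k$, set $y_k(t)=a_k+t(\Delta a_k-f_k)$. There $\mathcal Ly_k=-f_k+O(t)$. Continue $y_k$ by the friction flow with force $0$ and coefficient $\kappa_k$. If the initial interval is short enough, (15) and (16) give
$$\|y_k\|_{C_tL^2}+\|\nabla y_k\|_{L^2_{t,x}}+\int\|Dy_k\|_\infty\,dt+\|\mathcal Ly_k\|_{L^\infty_tY}\le C\kappa_k.$$
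So $y^0=\sum y_k$ converges in these norms and $y^0(0)=a$. Since $\mathcal Ly_k(t)\to-f_k$ as $t\downarrow0$ for each $k$, we also have
$$\operatorname*{ess\,sup}_{(0,t)}\|\mathcal Ly^0+f\|_Y\to0\qquad(t\downarrow0).$$

Let $y=y^0$ on $[0,s_*]$, and continue by the friction flow for $(f,\kappa)$. By (15), $\mathcal I_y$ is constant after time $s_*$. For $s_*$ small enough, $y$ satisfies the three bounds in (14), the last one read as a bound on $\mathcal I_y$, with right sides $\alpha/2$, $\kappa$ and $\delta/2$.

*Step 3: smoothing in space.* Since $\Omega$ is Lipschitz, there are $b\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ and $c>0$ such that $\Theta_s=\mathrm{id}+sb$ satisfies
$$\operatorname{dist}(\Theta_s(x),\Omega)\ge2cs\qquad(x\notin\Omega,\ s>0\text{ small}).$$
One obtains $b$ by patching the outward directions of the Lipschitz charts with a partition of unity.

For $\phi\in V$, let $\phi^s$ be the mollification of its zero extension at scale $cs$. Define the Piola transform
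$$\mathcal J_s\phi=\det(\nabla\Theta_s)\,(\nabla\Theta_s)^{-1}(\phi^s\circ\Theta_s)\in\mathcal V.$$
Its support lies in a compact subset of $\Omega$ depending only on $s$, and
$$|\nabla\mathcal J_s\phi-(\nabla\phi^s)\circ\Theta_s|\le Cs\,(|\phi^s|+|\nabla\phi^s|)\circ\Theta_s.$$
Thus $\mathcal J_s\to\mathrm{id}$ strongly on $V$. By (5), also $\|D\mathcal J_s\phi\|_\infty\le(1+C\sqrt s)\|D\phi\|_\infty$.

*Step 4: smoothing in time.* Take a smooth locally finite partition of unity $(\chi_j)$ on $(0,\tau]$, with compact supports in $(0,\infty)$ that shrink to $0$. Obtain $v_j$ by mollifying $y$ in time at a scale $h_j<\frac12\min\operatorname{supp}\chi_j$ and then applying $\mathcal J_{s_j}$. Set $v=\sum\chi_jv_j$. Then
$$g=\sum_j\chi_j(\mathcal Lv_j+f)+\sum_j\chi_j'(v_j-y).$$

Time mollification commutes with $\mathcal L$. Also, $\mathcal J_s$ changes the mollified field arbitrarily little in $C^1(\operatorname{supp}\chi_j;V)$ as $s\to0$. Given $\delta'>0$, we can therefore choose $h_j$, and then $s_j$, so small that:

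- $v-y$ has norm at most $\delta'$ in $C_tL^2\cap L^2_tV$, and $v(t)\to a$ as $t\downarrow0$;
- $\int_0^t\|Dv\|_\infty\le\int_0^t\|Dy\|_\infty+\delta'$ for all $t\le\tau$;
- $\|g(t)\|_Y\le\operatorname*{ess\,sup}_{(0,2t)}\|\mathcal Ly+f\|_Y+\delta'\sum_{j:\,t\in\operatorname{supp}\chi_j}2^{-j}$.

Approximating $f$ by elements of $\mathcal V$ shows that $\int_0^\tau|\langle f,v-y\rangle|\to0$ as $\delta'\to0$. Hence $\mathcal I_v\le\delta$ for small $\delta'$, and all assertions follow. ∎

## 5. The magnetization

Fix admissible data $(a,B_0,M_0)$ and a background on $[t_0,\tau]$, where $t_0\le0<\tau\le T$, such that $(v,\bar F)(0)=(a,B_0)$. Put
$$f=\mathcal N(0,a,B_0,M_0),\qquad\ell(t)=t+\int_0^t\|Dv\|_\infty,$$
and assume $\ell(\tau)\le1$. Unless stated otherwise, constants in this section and the next depend only on $\Omega$, $H$ and the data. In particular, they do not depend on the background.

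We use a Galerkin scheme with the truncation $\hat M=M/\max(1,|M|)$; compare [W]. Let $\Pi_n$ be the componentwise projection onto the first $n$ Neumann eigenfunctions. For $\|w\|_{\mathbb W}\le1$, let $M=M_n[w]$ solve, on $[0,\tau]$,
$$\partial_tM=\Pi_n\Big(-v\cdot\nabla M+\hat M\times\big(\hat M\times(w\cdot\nabla M)\big)+J\Big),\qquad M(0)=\Pi_nM_0,$$
where
$$q=\hat M\times(\Delta M+H),\qquad J=-q-\hat M\times q.$$

This is a locally Lipschitz ODE. Test it with $-\Delta M$ and use $(J,\Delta M+H)=\|q\|^2$. Since $v(t)\in\mathcal V$ for $t>0$, we may integrate by parts to get
$$\frac{d}{dt}\frac12\|\nabla M\|^2+\|q\|^2=-(\nabla M\odot\nabla M,Dv)+(J,H)+e,\tag{17}$$
where
$$e=\big(\hat M\times(w\cdot\nabla M),\,q-\hat M\times H\big),\qquad|e|\le\|w\|_\infty\|\nabla M\|(\|q\|+\|H\|).$$
Young's inequality, Gronwall's lemma and (5) yield
$$\|\nabla M(t)\|^2+\int_0^t\|q\|^2\le\|\nabla M_0\|^2+C\ell(t),\qquad\|\partial_tM\|\le C(1+\|Dv\|_\infty+\|q\|).\tag{18}$$

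Thus $M_n[w]$ exists on $[0,\tau]$ and depends continuously on $w$. All these solutions lie in one compact subset of $C([0,\tau];L^2)$.

**Let $K$ be the set of all subsequential limits** in $C([0,\tau];L^2)$ of sequences $M_n[w_n]$ with $n\to\infty$ and $\|w_n\|_{\mathbb W}\le1$. It is nonempty and compact. Write
$$P=\nabla M\odot\nabla M-\nabla M_0\odot\nabla M_0.$$

**Lemma 7.**

*(i) Suppose that, along a subsequence, $M_n[w_n]\to M$ and $w_n\to w$ in $C_tL^2$. Then $|M|=1$, and (4) holds with $u=v+w$. Along a further subsequence, $q_n\rightharpoonup q$ and $J_n\rightharpoonup\dot M$ in $L^2_{t,x}$, with $|\dot M|^2=2|q|^2$.*

*(ii) There is a continuous increasing function $\omega$ with $\omega(0)=0$, independent of the background, such that every $M\in K$ satisfies*
$$\|\mathcal N(t,v,\bar F,M)-f\|_Y+\|P(t)\|_1\le\nu(t):=\omega\big(\ell(t)+\|v(t)-a\|\big).$$
*The same bound holds for $M_n[w]$, up to an error that tends to zero uniformly as $n\to\infty$.*

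*(iii) The map $(M,t)\mapsto\nabla M(t)$ is continuous from $K\times[0,\tau]$ to $L^1$.*

*Proof.* (i) The fields $\hat M_n$ and $w_n$ are bounded and converge in measure. Let $q$ be a weak limit of $q_n$. Then $q\cdot M=0$ and
$$\partial_tM+v\cdot\nabla M=\hat M\times\big(\hat M\times(w\cdot\nabla M)\big)-q-\hat M\times q.$$
The right side is orthogonal to $M$. By the chain rule, $\int(|M|-1)^2$ is constant in time, so $|M|=1$. Therefore $\dot M=-q-M\times q$. This gives $|\dot M|^2=2|q|^2$ and $\dot M-M\times\dot M=-2q$.

For $\xi\in C^1(\overline\Omega)$ we have
$$(\max(1,|M_n|)\,q_n,\xi)=-\sum_i(M_n\times\partial_iM_n,\partial_i\xi)+(M_n\times H,\xi).$$
Passing to the limit and using density, we get, for a.e. $t$ and all $\xi\in H^1$,
$$(q,\xi)=-\sum_i(M\times\partial_iM,\partial_i\xi)+(M\times H,\xi).\tag{19}$$
This is (4).

(ii) For $M=M_n[w]$, estimate (18) gives
$$\|\nabla M(t)-\nabla M_0\|^2\le C\ell(t)-2(\nabla M(t)-\nabla M_0,\nabla M_0),$$
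$$\|M(t)-M_0\|\le C\sqrt{\ell(t)}+\|\Pi_nM_0-M_0\|.$$
Approximate $\nabla M_0$ in $L^2$ by test functions and integrate by parts. This bounds $\|\nabla M(t)-\nabla M_0\|$ by a modulus of $\ell(t)$, plus an error that vanishes as $n\to\infty$. The bound passes to $K$ by lower semicontinuity.

Similarly, $\|\bar F(t)\|\le e^{\ell(t)}\|B_0\|$, and (3) gives $|(\bar F(t)-B_0,\Psi)|\le C\|\Psi\|_{C^1}\ell(t)$. So $\|\bar F(t)-B_0\|$ is bounded by a modulus of $\ell(t)$. The assertion follows from the form of $\mathcal N$ and the continuity of $H$.

(iii) Continuity at $t=0$ was just proved. It remains to show, for each $h>0$, that $\{\nabla M(t):M\in K,\ t\ge2h\}$ is precompact in $L^1$. In this part, constants may also depend on $h$, on $v$ and on cutoffs.

Since $\mathbb W$ embeds compactly in $C_tL^2$, part (i) applies to each $M\in K$, with some $w$ satisfying $|w|\le1$. Replacing $\xi$ by $\xi\times M$ in (19) shows that, in distributions,
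$$-M\times q=\Delta M+|\nabla M|^2M-M\times(M\times H).$$
Hence, on $[h,\tau]$, the derivative $\partial_tM$ is bounded in $L^2_{t,x}$, and
$$\partial_tM-\Delta M+\sum_i\partial_i(M\times\partial_iM)\quad\text{is bounded in }L^\infty_tL^1_x.$$

Take $\chi,\tilde\chi\in C_c^\infty(\Omega;[0,1])$ with $\tilde\chi=1$ on $\operatorname{supp}\chi$. Extend $U=\chi M$ and $m=\tilde\chi M$ by zero. For a constant vector $c$ with $|c|\le1$, put $A_cy=y-c\times y$. Then
$$\partial_tU-A_c\Delta U=k+\sum_i\partial_i\big((c-m)\times\partial_iU\big),$$
where $k$ is independent of $c$ and bounded in $L^\infty_tL^1(\mathbb R^d)$. Moreover, for $t\ge2h$ and $0\le s\le h$,
$$\|m(t)-m(t-s,\cdot-y)\|_{L^2(\mathbb R^d)}\le C(|y|+\sqrt s).\tag{20}$$

The matrix $A_c$ is normal, with eigenvalues $1$ and $1\pm i|c|$. On each eigenspace, the kernel $\Gamma^c_{s,r}$ of $e^{(sA_c+r)\Delta}$ is therefore a complex Gaussian. Uniformly in $c$,
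$$|\nabla^j\Gamma^c_{s,r}(y)|\le C_j(s+r)^{-(d+j)/2}e^{-|y|^2/(16(s+r))}.$$
Duhamel's formula gives
$$e^{r\Delta}U(t)=\Gamma^c_{h,r}*U(t-h)+\int_0^h\Gamma^c_{s,r}*\Big(k+\sum_i\partial_i\big((c-m)\times\partial_iU\big)\Big)(t-s)\,ds.$$

Differentiate twice in space and evaluate at $x$. Then choose $c=m(t,x)$ and integrate the absolute value in $x$. In the last term three derivatives fall on the kernel, while Cauchy–Schwarz and (20) supply a factor $(s+r)^{1/2}$. For $0<r<1$ we obtain
$$\|\nabla^2e^{r\Delta}U(t)\|_{L^1(\mathbb R^d)}\le C+C\int_0^h\frac{ds}{s+r}\le C(1+|\log r|).$$
Consequently,
$$\|\partial_r\nabla e^{r\Delta}U(t)\|_{L^1}=\|\nabla e^{r\Delta/2}\Delta e^{r\Delta/2}U(t)\|_{L^1}\le Cr^{-1/2}(1+|\log r|).$$

This is integrable at $r=0$. So $\nabla e^{r\Delta}U(t)\to\nabla U(t)$ in $L^1$, uniformly in $M$ and $t$. For fixed $r$, the smoothed gradients form a precompact subset of $L^1(\Omega)$. This proves local precompactness, and the uniform $L^2$ bound on $\nabla M$ removes the cutoff. ∎

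## 6. Local weak solutions

### The coupling

Keep the setting of Section 5, and assume that $g=\mathcal Lv+f\in C([0,\tau];Y)$. On $K\times[0,\tau]$ define
$$S(M,t)=P-\sigma\big(\mathcal Lv+\mathcal N(t,v,\bar F,M)+[P]\big).$$

The term $\nabla M\odot\nabla M$ cancels in the argument of $\sigma$. That argument is therefore continuous in $Y$, by Lemma 7(iii) and (7). The field $P$ is continuous in measure. So $S$ is continuous in measure, and
$$[S]=-\mathcal Lv-\mathcal N(t,v,\bar F,M),\qquad\|S\|_1\le2\|g\|_Y+3\nu.\tag{21}$$

Let $\rho\ge0$ be continuous on $[0,\tau]$ and let $0<\delta\le1$. Set
$$R=S+\Big(|S|+\frac{\rho}{d|\Omega|}\Big)I\ \ge0.$$
If $t_0<0$, extend $R$ to $t<0$ by its value at $t=0$. Then redefine $R$ to be zero at $t_0$ and at $\tau$. Proposition 5 gives pairs $(w_M,F_M)$ for $M\in K$.

**Proposition 8.** *For some $M\in K$, the triple $(v+w_M,F_M,M)$ is a weak solution on $[0,\tau]$. With $r(t)=\int\operatorname{tr}R(M,t)+\delta\gamma(t)$, it satisfies*
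$$\mathcal X(t)\le\frac{r(t)-r(0)}2+\int_0^t\big(\langle g,v\rangle+\nu\|Dv\|_\infty\big)+C\delta\sqrt{\ell(t)}.\tag{22}$$

*Proof.* By (10) and (21), the triple satisfies $\mathcal Lu+\mathcal N=0$ on $(0,\tau)$ for *every* $M\in K$. Since $u\in C_tL^2$, this gives (2). Equation (3) holds by Proposition 5. It remains to choose $M$ so that (4) holds.

The closed convex hull $\mathcal C$ of $\{w_M:M\in K\}$ is a compact subset of the $\delta$-ball of $\mathbb W$. By Dugundji's theorem [Du], the map $M\mapsto w_M$ extends to a continuous map $C([0,\tau];L^2)\to\mathcal C$.

For each $n$, Schauder's theorem gives a fixed point $w^n\in\mathcal C$ of $w\mapsto w_{M_n[w]}$. Along a subsequence, $M_n=M_n[w^n]$ converges to some $M\in K$. By continuity, $w^n\to w_M$. Lemma 7(i) now gives (4) with $u=v+w_M$.

For the energy, add the energy identities of $v$ and $\bar F$ to (17):
$$
\begin{aligned}
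&\frac{d}{dt}\frac12\big(\|v\|^2+\|\bar F\|^2+\|\nabla M_n\|^2\big)+\|\nabla v\|^2+\|q_n\|^2\\
&\qquad=\langle\mathcal Lv+\mathcal N(t,v,\bar F,M_n),v\rangle+(H,J_n-v\cdot\nabla M_n)+e_n.
\end{aligned}
$$
Integrate over $(0,t)$ and let $n\to\infty$, using lower semicontinuity on the left. Lemma 7(ii) bounds the limit of the first term on the right by the integral in (22). The second term converges to $\int_0^t(H,\partial_tM+w_M\cdot\nabla M)$.

By (5) and (18), the integrals over $(0,t)$ of
$$|e_n|,\qquad|(H,w_M\cdot\nabla M)|,\qquad\big|\|\nabla u\|^2-\|\nabla v\|^2\big|$$
are at most $C\delta\sqrt{\ell(t)}$. Identity (11) then gives (22). ∎

### Arbitrary data

**Proposition 9.** *For admissible data and $\varepsilon>0$, there are $\tau\in(0,\min(\varepsilon,T)]$ and infinitely many weak solutions on $[0,\tau]$ that attain the data strongly and satisfy*
$$\mathcal X\le\varepsilon\ \text{ on }[0,\tau],\qquad\mathcal X(\tau)\le\varepsilon\tau.$$
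*If $u_0\not\equiv0$, they also satisfy $\mathcal X(\tau)<0$.*

*Proof.* Take $t_0=0$, $(a,B_0)=(u_0,F_0)$ and $\kappa=\varepsilon/20$. Choose $\alpha\le1/2$ with $\omega(2\alpha)\le\kappa/2$. If $u_0\not\equiv0$, require also $\alpha\le\|u_0\|/2$.

Fix $\tau\le\min(\alpha,\varepsilon,T,\tau_0)$, with $\tau_0$ from Lemma 6. For a $\delta$ to be chosen, take the background given by that lemma. Then $\ell(\tau)\le1$ and $\nu\le\kappa/2$.

The function $m=10\|g\|_Y+15\nu+\delta\gamma$ is continuous, vanishes at $0$, and is positive afterwards. For $j\in\mathbb N$, apply Proposition 8 with $\rho_j=\min(\kappa,2jm)$. By (6) and (21),
$$\rho_j\le r\le\rho_j+m\quad\text{on }[0,\tau),\qquad r(0)=0,\qquad r(\tau)=\delta.\tag{23}$$

From (14) and (22) we get
$$\mathcal X(t)\le15\kappa+C\delta,\qquad\mathcal X(\tau)\le C\delta-\frac\kappa2\int_0^\tau\|Dv\|_\infty\le C\delta-c\,\kappa\tau\|u_0\|,$$
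where $c>0$ comes from (5). Since $\tau$, $C$ and $c$ are independent of $\delta$, a small $\delta$ gives all the energy assertions.

By (23), $r(t)\to0$ as $t\downarrow0$. So (11) and weak continuity give $F(t)\to F_0$ strongly. Strong convergence of $u$ is immediate, and that of $M$ was shown in the proof of Lemma 7(ii).

For small $t>0$, the $j$-th solution has $r(t)/m(t)\in[2j,2j+1]$. All the solutions share one background, so by (11) they are pairwise distinct. ∎

### Perturbed data

**Proposition 10.** *For admissible $(u_0,F_0,M_0)$ and $\varepsilon>0$, there are $\tau\in(0,T)$ and a weak solution on $[0,\tau]$ with $\mathcal X<0$ on $(0,\tau]$. Its data $(u_0',F_0',M_0)$ are admissible and satisfy $\|u_0'-u_0\|+\|F_0'-F_0\|\le\varepsilon$. If $\det F_0=1$, then $\det F_0'=1$.*

*Proof.* Choose $a\in\mathcal V$ with $\|a-u_0\|\le\varepsilon/2$, and put $B_0=F_0$. For $\kappa>0$, choose $f_*\in\mathcal V$ with $\|f-f_*\|_Y\le\kappa$. Set
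$$v(t)=a+t(\Delta a-f_*).$$
Let $\bar F$ be the push-forward of $F_0$ from time $0$. Use this background on $[t_0,\tau]=[-\tau,\tau]$, so that $\gamma=1$ on $[0,\tau]$.

We have $g(0)=f-f_*$. Thus $S(M,0)=-\sigma(g(0))$ has $L^1$ norm at most $2\kappa$. By Lemma 7(ii) and the continuity of $g$ and $\sigma$,
$$\|S(M,t)-S(M,0)\|_1\to0\qquad(t\downarrow0),$$
at a rate independent of $M\in K$ and of $\tau$. For $0\le t\le\tau$,
$$r(t)-r(0)\le\rho(t)-\rho(0)+5\|S(M,t)-S(M,0)\|_1.$$
This includes $t=\tau$, because resetting $R$ to zero only decreases $r$.

Therefore (22) gives
$$\mathcal X(t)\le\tfrac12(\rho(t)-\rho(0))+m(t),$$
where $m$ is continuous, $m(0)=0$, $m>0$ for $t>0$, and $m$ is independent of $\tau$, $\rho$ and $\delta$.

Fix $\tau<T$ so small that $\ell(\tau)\le1$ and $m\le\kappa$ on $[0,\tau]$. Choose $\rho=4(\kappa-m)$. Then $\mathcal X\le-m$.

By Proposition 5,
$$\|u(0)-a\|\le C\delta,\qquad\|F(0)-F_0\|^2\le14\kappa+3\delta.$$
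Take $\kappa$ and $\delta$ small. Since $F(-\tau)=\bar F(-\tau)$, Lemma 2 on $[-\tau,0]$ gives admissibility and the statement on determinants. ∎

## 7. Proof of Theorem 1

**Lemma 11.** *Let a weak solution on $[0,\tau]$ have admissible data, and let $\varepsilon'>0$. It extends to a weak solution on $[0,T]$ with*
$$\mathcal X(t)\le\mathcal X(\tau)+(1+T)\varepsilon'\qquad(t\ge\tau).\tag{24}$$

*Proof.* Consider all extensions to intervals $[0,t_1]$, $\tau\le t_1\le T$, that satisfy (24) on $[\tau,t_1]$ and also
$$\mathcal X(t_1)\le\mathcal X(\tau)+\varepsilon'(t_1-\tau).\tag{25}$$
This set is nonempty. Order it by extension.

Take a chain without a largest element, and let $t_*$ be the supremum of its endpoints. Its union is defined on $[0,t_*)$. We have
$$|(H,\partial_tM)|\le\|H\|\|\dot M\|+C\|H\|_3\|\nabla u\|\|\nabla M\|.$$
So (24) and Gronwall's lemma bound the energy and the total dissipation on $[0,t_*)$.

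By (2), (3) and the resulting bound on $\partial_tM$ in $L^2_tL^{3/2}_x$, the triple has a weak limit as $t\uparrow t_*$. With this value it is a weak solution on $[0,t_*]$. Lower semicontinuity along the endpoints of the chain gives (25), and hence (24), at $t_*$. Thus every chain has an upper bound.

By Zorn's lemma there is a maximal element. Suppose its endpoint satisfies $t_1<T$. Its value at $t_1$ is admissible by Lemma 2. Apply Proposition 9 at time $t_1$ with tolerance $\varepsilon'$. Weak solutions can be concatenated, and their energy excesses add. This gives a proper extension satisfying (24) and (25), a contradiction. ∎

**Part (a).** Apply Proposition 9 with tolerance $\varepsilon/2$. Extend each of the resulting solutions by Lemma 11 with $(1+T)\varepsilon'\le\varepsilon/2$.

**Part (b).** If $u_0\not\equiv0$, these local solutions have $\mathcal X(\tau)<0$, and $\tau\le\varepsilon$. Require in addition that $(1+T)\varepsilon'\le-\mathcal X(\tau)$.

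**Part (c).** Start with the solution from Proposition 10 and put $c_0=-\mathcal X(\tau)>0$. At time $\tau$, attach each of the infinitely many solutions from Proposition 9 with tolerance $c_0/2$. Extend by Lemma 11 with $(1+T)\varepsilon'\le c_0/2$. The resulting solutions satisfy $\mathcal X\le0$ on $[0,T]$. This inequality and weak continuity imply strong attainment of the data.

In all three parts, the statement on determinants follows from Lemma 2. ∎
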